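\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A Short Proof for the Strong $\C$-MIP]{A Short Proof of the
Characterisation of the Strong Generalised Mazur Intersection Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20}

\begin{abstract}
For a compatible class $\C$ of bounded sets in a Banach space, Bandyopadhyay
and Gothwal characterised the strong $\C$-MIP by semidenting points, by
approximate smoothness of the norm, by the duality map and by support mappings.
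We prove their theorem by one cycle of five short implications, using only the
Hahn--Banach theorem and the triangle inequality. Phelps' parallel hyperplane
lemma and the ball separation theorem, on which the earlier proof rests, are
not needed.

The same estimates give their characterisation of the strong $\C$-UMIP.
\end{abstract}

\maketitle

\section{Introduction}

The question of when convex sets can be recovered from the balls around them
goes back to S.~Mazur \cite{Ma}. A Banach space $X$ has the Mazur Intersection
Property (MIP) when the following holds:
\begin{quote}
\emph{A point outside a closed bounded convex set always lies outside some
closed ball that contains the set.}
\end{quote}

J.~R.~Giles, D.~A.~Gregory and B.~Sims \cite{GGS} described the MIP through the
w*-denting points of the dual ball, through approximate differentiability of
the norm, and through the duality map and its selections. Chen and Lin
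\cite{CL} added a description by w*-semidenting points. For the wider theory,
see \cite{GJM}.

One may ask for the property only on a given family $\C$ of sets. This was done
for compact sets in \cite{WZ, Se}, for weakly compact sets in \cite{Z}, and for
general families in \cite{Ba, CL1, CD}. For compact and for weakly compact
sets, Vanderwerff \cite{Va} made a stronger demand:
\begin{quote}
\emph{Each set $\ol{C+\beta B(X)}$, with $C\in\C$ convex and $\beta\geq 0$,
must be an intersection of closed balls.}
\end{quote}
Bandyopadhyay and Gothwal \cite{BG} named this the strong $\C$-MIP. Their main
theorem \cite[Theorem 3.5]{BG} states that, for every compatible class, it is
equivalent to four other conditions.

Their proof, the only one we know in this generality, uses three tools:
\begin{enumerate}[(a)]
\item Phelps' parallel hyperplane lemma \cite{Ph}, applied to a seminorm;
\item a ball separation theorem of Chen and Lin \cite{CL1}, in the simplified
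form \cite[Theorem 2.6]{BGG}, whose proof again uses Phelps' argument;
\item three inequalities between three moduli of smoothness
\cite[Lemma 2.4]{BG}.
\end{enumerate}
The later work of Basu and Seal \cite{BS} on Property (II) uses Phelps' lemma
in the same way.

In this paper, we give a direct proof. The main task is to find a w*-slice all
of whose elements $g$ are close, on a given set $C$, to a given functional $f$.
In \cite{BG}, a set lying just above the hyperplane $\{f=0\}$ is enlarged by a
small $\beta$ and separated from the origin by a ball. Phelps' lemma then shows
that $f$ is close to a multiple of $g$, and a further argument shows that the
multiplier is close to $1$. We instead slide each $y\in C$ almost onto the
hyperplane $\{f=1\}$, and take $\beta$ \emph{close to $1$}. The point $y$
travels a distance of exactly $1-f(y)$, so the triangle inequality bounds $f-g$
at once. This is Lemma~\ref{lem:slide}, and it replaces (a). We then order the
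implications so that (b) is never needed and only two one-line estimates remain
of (c).

What is new is Lemma~\ref{lem:slide} and this arrangement; the other steps are
known arguments, which we write out in full. The slice attached to a ball is
the one used in \cite{BGG, BG}. The estimates \eqref{eq:D} and
\eqref{eq:smooth} are of \v{S}mulyan's type and appear in
\cite[Lemma 2.10]{BGG}. The choice of a bad support mapping follows
\cite{GGS, BG}, and the large ball in the last implication is Mazur's classical
construction. Moving a point into a hyperplane along an almost norming vector
is also a familiar device; see, for instance, \cite[Section 2]{Go}.

The proof is contained in Section~\ref{sec3}. Section~\ref{sec4} obtains the
uniform version of the theorem from the same estimates. Section~\ref{sec5}
compares the two proofs and clarifies one definition by an example.

\section{Preliminaries}

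We work in a real Banach space $X\neq\{0\}$ and keep the notation of \cite{BG}.
Thus $B(x,r)$ and $B[x,r]$ are the open and closed balls, $B(X)=B[0,1]$, and
$S(X)$ is the unit sphere. We write $\ol{\mathrm{co}}$ and $\ol{\mathrm{aco}}$
for the closed convex and closed absolutely convex hulls, and $d(0,A)$ for the
distance from $0$ to $A$. For bounded $C\subseteq X$, $f\in X^*$ and $\e>0$,
put
\[
\|f\|_C=\sup_{y\in C}|f(y)|,\qquad
B_C(f,\e)=\{g\in X^*:\|f-g\|_C<\e\}.
\]
The largest distance from $z$ to a point of $B[a,\beta]$ is $\|z-a\|+\beta$.
Hence
\begin{equation}\label{eq:ball}
A+\beta B(X)\subseteq B[z,r]\iff \|z-a\|\leq r-\beta \text{ for all } a\in A.
\end{equation}

\begin{definition}
A family $\C$ of bounded subsets of $X$ is a \emph{compatible class} if it is
stable under
\begin{enumerate}[(I)]
\item scalar multiples, translations and the adjunction of a point;
\item closed absolutely convex hulls;
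\item passage to subsets;
\item finite unions.
\end{enumerate}
\end{definition}

We fix such a class $\C$, and ignore the empty set, for which there is nothing
to prove. The topology of uniform convergence on the members of $\C$ is denoted
by $\tau$. By (IV), the sets $B_C(f,\e)$ with $C\in\C$ and $\e>0$ form a base of
$\tau$-neighbourhoods of $f$. Such a set does not change when $C$ and $\e$ are
replaced by $t(C\cup -C)$ and $t\e$, where $t>0$. So it can always be written
with
\begin{equation}\label{eq:normal}
C=-C\subseteq B(X)\quad\text{and}\quad 0<\e<1.
\end{equation}

\begin{definition}\label{def:M}
Let $x\in S(X)$ and $C\in\C$.
\begin{enumerate}[(a)]
\item The \emph{duality map} is $D(x)=\{g\in S(X^*):g(x)=1\}$, and
$D(E)=\bigcup_{x\in E}D(x)$. A \emph{support mapping} is a map $\phi$ on $S(X)$
with $\phi(x)\in D(x)$ for all $x$.
\item The \emph{w*-slices} of $B(X^*)$ are the sets
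\[
S(B(X^*),x,\del)=\{g\in B(X^*):g(x)>1-\del\},\qquad 0<\del<1.
\]
\item For $\e,\del>0$, the set $M_{\e,\del,C}(X)$ consists of those $x\in S(X)$
for which
\[
d_1(C,x,\del):=\sup_{0<\lambda<\del,\ y\in C}
\frac{\|x+\lambda y\|+\|x-\lambda y\|-2}{\lambda}<\e,
\]
and $M_{\e,C}(X)=\bigcup_{\del>0}M_{\e,\del,C}(X)$.
\end{enumerate}
\end{definition}

Part (c) is the definition used in all the proofs of \cite{BG}. A second
formula displayed there is discussed in Section~\ref{sec5}.

\section{Strong $\C$-MIP}\label{sec3}

The following three notions are taken from \cite{BG}.

\begin{definition}
The \emph{strong $\C$-MIP} holds in $X$ if, whenever $C\in\C$ is closed and
convex and $\beta\geq0$, each point outside $\ol{C+\beta B(X)}$ is missed by
some closed ball containing this set.
\end{definition}

\begin{definition}
The duality map is \emph{norm-$\tau$ quasicontinuous} if each set $B_C(f,\e)$,
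with $f\in S(X^*)$, $C\in\C$ and $\e>0$, contains $D(S(X)\cap B(x,\del))$ for
some $x\in S(X)$ and $\del>0$.
\end{definition}

\begin{definition}
A functional $f\in S(X^*)$ is a \emph{strong $\C$-semidenting point} of
$B(X^*)$ if each set $B_C(f,\e)$, with $C\in\C$ and $\e>0$, contains a w*-slice
of $B(X^*)$.
\end{definition}

We first construct the set to which the strong $\C$-MIP will be applied.

\begin{lemma}\label{lem:slide}
Let $f\in S(X^*)$, and let $C\in\C$ and $\e$ satisfy \eqref{eq:normal}. There
is a closed convex set $A\in\C$, with $A\subseteq 3B(X)$ and
$\inf f(A)\geq 1-\e/2$, such that for every ball $B[z,r]$ containing
$A+(1-\e)B(X)$,
\[
\{g\in B(X^*):g(z)>r\}\subseteq B_C(f,\e).
\]
\end{lemma}

\begin{proof}
Choose $u\in S(X)$ with $f(u)\geq 1-\e/4$, and put
\[
\tilde y=y+(1-f(y))u\quad(y\in C),\qquad
A=\ol{\mathrm{co}}\,\{\tilde y:y\in C\}.
\]
Since $0\leq 1-f(y)\leq 2$, we have
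$A\subseteq 3\,\ol{\mathrm{aco}}(C\cup\{u\})\subseteq 3B(X)$, so $A\in\C$, and
\[
f(\tilde y)=1-(1-f(y))(1-f(u))\geq 1-\e/2.
\]

Let $B[z,r]$ contain $A+(1-\e)B(X)$. By \eqref{eq:ball}, for $y\in C$ and
$g\in B(X^*)$,
\begin{equation}\label{eq:key}
g(z-y)\leq\|z-\tilde y\|+\|\tilde y-y\|\leq (r-1+\e)+(1-f(y)).
\end{equation}
That is, $f(y)-g(y)\leq\e+r-g(z)$. As $C=-C$, this gives $\|f-g\|_C<\e$
whenever $g(z)>r$.
\end{proof}

We can now prove the main theorem of \cite{BG}.

\begin{theorem}\label{thm:main}
For every compatible class $\C$ in $X$, these five statements are equivalent:
\begin{enumerate}[(a)]
\item The strong $\C$-MIP holds in $X$.
\item All points of $S(X^*)$ are strong $\C$-semidenting points of $B(X^*)$.
\item The set $D(M_{\e,C}(X))$ is $\tau$-dense in $S(X^*)$ for all $\e>0$ and
$C\in\C$.
\item The duality map is norm-$\tau$ quasicontinuous.
\item If $E$ is norm dense in $S(X)$ and $\phi$ is a support mapping, then
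$\phi(E)$ is $\tau$-dense in $S(X^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\implies(b)$: Let $f\in S(X^*)$, let $C\in\C$ and $\e$ satisfy
\eqref{eq:normal}, and take $A$ from Lemma~\ref{lem:slide}. Since $f\geq\e/2$
on $\ol{A+(1-\e)B(X)}$, this set misses $0$. By $(a)$, it lies in a ball
$B[z,r]$ with $0<r<\|z\|$. The lemma says that $B_C(f,\e)$ contains the slice
$S(B(X^*),z/\|z\|,1-r/\|z\|)$.

\smallskip
$(b)\implies(e)$: If $x,v\in S(X)$ and $g\in D(v)$, then $g(x)\geq 1-\|v-x\|$.
Thus
\begin{equation}\label{eq:D}
D(S(X)\cap B(x,\del))\subseteq S(B(X^*),x,\del).
\end{equation}
Since $E$ meets each set $S(X)\cap B(x,\del)$, the image $\phi(E)$ meets each
w*-slice. By $(b)$, it meets each $B_C(f,\e)$ with $f\in S(X^*)$.

\smallskip
$(e)\implies(d)$: If $(d)$ fails for $B_C(f,\e)$, then
\[
E=\{v\in S(X):D(v)\not\subseteq B_C(f,\e)\}
\]
is norm dense in $S(X)$. Choose a support mapping $\phi$ with
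$\phi(v)\notin B_C(f,\e)$ for $v\in E$. Then $f$ is not in the $\tau$-closure
of $\phi(E)$.

\smallskip
$(d)\implies(c)$: Fix $\e>0$, $C\in\C$, $f\in S(X^*)$ and a
$\tau$-neighbourhood $U$ of $f$. By $(d)$, there are $x\in S(X)$ and $\del>0$
with
\[
D(S(X)\cap B(x,\del))\subseteq U\cap B_C(f,\e/3).
\]
In particular $D(x)\subseteq U$, so it is enough to show that
$x\in M_{\e,C}(X)$. Let $y\in C$ and $\lambda>0$ with $\lambda\|y\|<1$. The unit
vectors $v_\pm=(x\pm\lambda y)/\|x\pm\lambda y\|$ satisfy
$\|v_\pm-x\|\leq2\lambda\|y\|$. As $C$ is bounded, they lie in $B(x,\del)$ for
all small $\lambda$, uniformly in $y\in C$. For such $\lambda$, and
$g_\pm\in D(v_\pm)$,
\begin{equation}\label{eq:smooth}
\begin{split}
\|x+\lambda y\|+\|x-\lambda y\|
&=g_+(x+\lambda y)+g_-(x-\lambda y)\\
&\leq 2+\lambda(g_+-g_-)(y)\leq 2+2\lambda\e/3.
\end{split}
\end{equation}
Hence $x\in M_{\e,C}(X)$.

\smallskip
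$(c)\implies(a)$: Let $C\in\C$ be closed and convex, and let $\beta\geq0$.
After a translation, the point outside $\ol{C+\beta B(X)}$ that we must exclude
is $0$. By the separation theorem, there are $f\in S(X^*)$ and $\e>0$ with
$\inf f(C)\geq\beta+3\e$. By $(c)$, there are $\del>0$, $x\in M_{\e,\del,C}(X)$
and $g\in D(x)$ with $\|f-g\|_C<\e$. Fix $R>\max\{1/\del,\e\}$ and take
$\lambda=1/R$ in Definition~\ref{def:M}(c). For $y\in C$, we get
\begin{equation}\label{eq:mazur}
\|Rx-y\|\leq 2R+\e-\|Rx+y\|\leq R+\e-g(y)\leq R+2\e-f(y).
\end{equation}
The last term is at most $R-\e-\beta$. So the ball $B[Rx,R-\e]$, which misses
$0$, contains $\ol{C+\beta B(X)}$.
\end{proof}

\begin{remark}
No step changes the functional $f$. Read for one fixed $f$, the proof therefore
also gives the pointwise statement \cite[Lemma 3.4]{BG}. The completeness of
$X$ is not used.
\end{remark}

\section{Strong $\C$-UMIP}\label{sec4}

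The estimates above are explicit, and so they also prove
\cite[Theorem 4.2]{BG}, whose equivalent conditions define the strong
$\C$-UMIP. We abbreviate the following statement by $P(\e,\beta,M,\eta)$:
\begin{quote}
\emph{There is $K>0$ such that, whenever $C\in\C$ is closed and convex with
$\diam C\leq M$ and $d(0,C+\beta B(X))\geq\e$, the set $C+\beta B(X)$ lies in a
ball $B[z,r]$ with $0<r\leq K$ and $\|z\|-r>\eta$.}
\end{quote}

\begin{theorem}\label{thm:unif}
For every compatible class $\C$ in $X$, these six statements are equivalent:
\begin{enumerate}[(a)]
\item $P(\e,\beta,M,\eta)$ holds for all $\e>\eta>0$, $\beta\geq0$ and
$M\geq2$.
\item $P(\e,0,M,\eta)$ holds for all $\e>\eta>0$ and $M\geq2$.
\item For all $\e>0$, $\beta\geq0$ and $M\geq2$, $P(\e,\beta,M,\eta)$ holds for
some $\eta\in(0,\e)$.
\item Each $\e>0$ admits $\del>0$ such that, for all $f\in S(X^*)$ and all
$C\in\C$ contained in $B(X)$, some $x\in S(X)$ satisfies
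\[
S(B(X^*),x,\del)\subseteq B_C(f,\e).
\]
\item The same as $(d)$, with the conclusion
$D(S(X)\cap B(x,\del))\subseteq B_C(f,\e)$.
\item The same as $(d)$, with the conclusion $x\in M_{\e,\del,C}(X)$ and
$D(x)\subseteq B_C(f,\e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $(d)$--$(f)$ we may decrease $\del$, so we take $\del<1$. We use the fact
that, for $\e>0$, $d(0,C+\beta B(X))\geq\e$ if and only if
$d(0,C)\geq\beta+\e$.

\smallskip
$(a)\implies(b)$: Take $\beta=0$.

\smallskip
$(b)\implies(c)$: Increasing radii by $\beta$ turns
$P(\beta+\e,0,M,\beta+\e/2)$ into $P(\e,\beta,M,\e/2)$.

\smallskip
$(c)\implies(d)$: We may assume \eqref{eq:normal}. Take $\eta$ and $K$ for
which $P(\e/2,1-\e,6,\eta)$ holds; they depend only on $\e$. Applied to the set
$A$ of Lemma~\ref{lem:slide}, this gives a ball $B[z,r]$ containing
$A+(1-\e)B(X)$, with $r/\|z\|<K/(K+\eta)$. By the lemma, $x=z/\|z\|$ and
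$\del=\eta/(K+\eta)$ work.

\smallskip
$(d)\implies(e)$: This follows from \eqref{eq:D}.

\smallskip
$(e)\implies(f)$: Take $\del$ and $x$ from $(e)$ for $\e/3$. As
$C\subseteq B(X)$, the estimate \eqref{eq:smooth} holds for $0<\lambda<\del/2$.
So $\del/2$ works in $(f)$.

\smallskip
$(f)\implies(a)$: Put $L=M+\beta+\e$ and $\theta=(\e-\eta)/3$. Take $\del$ from
$(f)$ for $\theta/L$, and put $K=2L/\del$. Let $C$ be as in
$P(\e,\beta,M,\eta)$. If some $y\in C$ has $\|y\|>L$, then the ball
$B[y,M+\beta]$ works. Otherwise $L^{-1}C\subseteq B(X)$. Separating $C$ from
$B(0,\beta+\e)$, we find $f\in S(X^*)$ with $\inf f(C)\geq\beta+\e$. Applying
$(f)$ to $L^{-1}C$ and rescaling, we obtain $x\in M_{\theta,\del/L,C}(X)$ and
$g\in D(x)$ with $\|f-g\|_C<\theta$. Now \eqref{eq:mazur}, with $\theta$ and
$K$ in place of $\e$ and $R$, gives $\|Kx-y\|\leq K+2\theta-\e-\beta$ for
$y\in C$. Thus $C+\beta B(X)\subseteq B[Kx,K-\eta-\theta]$, and this ball
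works.
\end{proof}

\section{Summary}\label{sec5}

Theorem~\ref{thm:main} was proved by the single cycle
\[
(a)\implies(b)\implies(e)\implies(d)\implies(c)\implies(a).
\]
The table shows what has become of each tool of the earlier proof.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.46\textwidth}|p{0.42\textwidth}}
In \cite{BG} & Here\\ \hline
Phelps' lemma for a seminorm, then an estimate of the multiplier
& The triangle inequality \eqref{eq:key}\\
The ball separation theorem
& Not needed: \eqref{eq:mazur} gives the ball\\
Three moduli and three inequalities between them
& One modulus, with \eqref{eq:D} and \eqref{eq:smooth}
\end{tabular}
\end{center}

\subsection*{Example}
In \cite[Definition 2.3]{BG}, the set $M_{\e,\del,C}(X)$ is described both by
$d_1(C,x,\del)<\e$ and by
\begin{equation}\label{eq:other}
\sup_{y\in C,\ 0<\|y\|<\del}\frac{\|x+y\|+\|x-y\|-2}{\|y\|}<\e.
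\end{equation}
The two agree for $C=B(X)$ and $\del\leq1$, but not in general. We show that
the theorem must be read with $d_1$, as we have done. Nothing above depends on
this example.

Let $X$ be $\ell_1$ with the equivalent norm whose dual norm is
\[
\|f\|=\|f\|_\infty+\Big(\sum_{n\geq1}4^{-n}f_n^2\Big)^{1/2},
\]
and let $\K$ be the class of relatively compact sets. By Vanderwerff's theorem
\cite{Va} (see also \cite[Corollary 3.7]{BG}), the strong $\K$-MIP holds
exactly when the extreme points of $B(X^*)$ are w*-dense in $S(X^*)$. Our dual
norm is strictly convex, so $X$ has this property.

Take $C=\{e_n/n:n\geq1\}\in\K$, and note that $\|e_n\|\leq1$. Let $x\in S(X)$
and $f\in D(x)$, so that $m=\|f\|_\infty\in[1/2,1]$. Replacing $f_n$ by $\pm m$
gives functionals of norm at most $1+2^{1-n}$, and these show that
\[
\|x\pm e_n/n\|\geq\frac{1-2|x_n|+1/(2n)}{1+2^{1-n}}.
\]
Since $x\in\ell_1$, we have $\liminf n|x_n|=0$. Hence the supremum in
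\eqref{eq:other} is at least $1$ for every $x$ and $\del$. With
\eqref{eq:other} as the definition, $M_{1,C}(X)$ would be empty, and condition
$(c)$ of Theorem~\ref{thm:main} would fail although $(a)$ holds.

\end{document}
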